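\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\N}{\nabla}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A second gap theorem of sharp order in Yang--Mills theory}
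\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the self-dual energy of a Yang--Mills connection on $\Sp^4$ exceeds the Gursky--Kelleher--Streets threshold, then it does so by at least a constant times the reciprocal of the total energy. The structure group is any compact group, and examples with group $\SU(3)$ show that the order is sharp. We also strengthen the Gursky--Kelleher--Streets inequality on closed four-manifolds with $W^+\not\equiv0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^4,g)$ be a closed oriented Riemannian four-manifold, and let $A$ be a connection on a bundle $E\to X$ whose structure group $G$ is compact, connected and nonabelian. The Yang--Mills energy
\[
\int_X|F|^2\,dV_g=\int_X\big(|F^+|^2+|F^-|^2\big)\,dV_g
\]
depends only on the conformal class of $g$, and its critical points are the Yang--Mills connections. Instantons, for which $F^+$ or $F^-$ vanishes, minimize the energy, but there are other critical points even on the round sphere \cite{SSU,Bor,SS}. A gap theorem says that $F^+$ cannot be small for a Yang--Mills connection unless it vanishes. Bourguignon--Lawson \cite{BL} proved a pointwise result of this kind, and $L^2$ versions are due to Min-Oo \cite{MinOo}, Parker \cite{Parker} and Feehan \cite{Feehan}. Gursky--Kelleher--Streets \cite{GKS} found the conformally invariant form: either $F^+\equiv0$, or
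\begin{equation}\label{GKS}
Y([g])\le 3\gamma_1\|F^+\|_{L^2}+2\sqrt6\,\|W^+\|_{L^2}.
\end{equation}
Here $Y([g])$ is the Yamabe constant, $W^+$ is the self-dual Weyl tensor, and $\gamma_1$ is the best constant for the cubic term of the Bochner formula. Vieira \cite{Vieira} extended \eqref{GKS} to a class of complete manifolds and studied the case of equality, and Dayaprema--Waldron \cite{DW} proved a parabolic version on $\Sp^4$.

Since $Y(\Sp^4)=8\sqrt6\,\pi$, it is convenient to measure energy by
\[
\E^\pm=\Big(\frac{3\gamma_1\|F^\pm\|_{L^2}}{8\sqrt6\,\pi}\Big)^2 .
\]
For $G=\SU(r)$ one has $\E^--\E^+=\kappa:=c_2(E)$. On $\Sp^4$, inequality \eqref{GKS} says that $\E^+$ takes no value in $(0,1)$. The value $1$ is attained by the connections that we call \emph{split}. Up to a conformal transformation, these are the products of the standard self-dual instanton, placed in an $\mathfrak{su}(2)$-subalgebra which realizes $\gamma_1$, with an anti-self-dual connection in the centralizer of that subalgebra (see \S\ref{ss:matrix}).

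The next question is what happens just above this threshold. Yin \cite{Yin} found an obstruction to bubbling which prevents a sequence of $\SU(2)$ Yang--Mills connections from degenerating to a unit instanton and a unit anti-instanton; see Gauvrit \cite{Gauvrit} for general metrics. Waldron--Yin \cite[Corollary 1.3]{WY} then improved \eqref{GKS} for $G=\SU(2)$ on $\Sp^4$: for each $\kappa$ there is $\eps_\kappa>0$ such that every Yang--Mills connection with $\E^++\E^-<|\kappa|+2+\eps_\kappa$ is an instanton. Their proof uses bubble-tree compactness on a fixed bundle and the explicit form of $\SU(2)$ instantons, and it gives no information on how $\eps_\kappa$ depends on $\kappa$. Our main result gives such information and applies to every structure group.

\begin{thm}\label{t:gap}
There is a constant $c=c(G)>0$ such that every Yang--Mills connection on every $G$-bundle over the round $\Sp^4$ satisfies one of the following:
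\begin{enumerate}
\item $F^+\equiv0$;
\item the connection is split, and $\E^+=1$;
\item $\displaystyle \E^+\ge1+\frac{c}{1+\E^-}$.
\end{enumerate}
\end{thm}

The proof uses no bubble trees. When $\E^+$ is close to $1$, we show that $F^+$ is close in an integral sense to the curvature of the standard instanton. The Bochner formula then expresses a weighted integral of $|\N F^+|^2$ over a geodesic ball as a flux through the boundary. The connection may be far from the standard instanton where $F^-$ concentrates. However, if $(\E^+-1)(1+\E^-)$ is small, we can find a geodesic sphere that avoids these places. On that sphere the Pohozaev identity, which also underlies \cite{Yin,Gauvrit}, makes the flux negligible, and this forces $F^+$ to be parallel.

One would like to replace (3) by a bound $\E^+\ge1+c$ independent of the bundle. This is false, and the order in (3) cannot be improved.

\begin{thm}\label{t:sharp}
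There is a constant $C$ such that, for every even $\kappa\ge6$, the $\SU(3)$-bundle over $\Sp^4$ with $c_2=\kappa$ carries a Yang--Mills connection with
\[
1<\E^+\le1+\frac C\kappa .
\]
\end{thm}

As in \cite{Bor,SS}, we work in a symmetry class that contains no instantons. Ours is the spherically symmetric ansatz of Witten \cite{Witten}, in its higher rank form \cite{BW,LS}, with an additional circle symmetry. The examples were suggested by the rigidity of the spherically symmetric $\SU(3)$ monopole with minimal symmetry breaking \cite{BW,Dancer}. Non-self-dual circle-invariant $\SU(3)$ solutions have recently been found numerically by Amari \cite{Amari}. The point of Theorem \ref{t:sharp} is the energy bound.

For groups of small rank, alternative (2) produces only instantons, and we obtain the following.

\begin{cor}\label{c:su}
Let $G=\SU(2)$ or $\SU(3)$. There is a constant $c>0$, independent of $\kappa$, such that a Yang--Mills connection of charge $\kappa$ on $\Sp^4$ is either an instanton or satisfies
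\[
\E^++\E^-\ge|\kappa|+2+\frac{c}{1+|\kappa|}.
\]
For $\SU(3)$ and even $|\kappa|\ge6$, this fails if $c$ is replaced by a sufficiently large absolute constant.
\end{cor}

We do not compute $c$, and we do not know whether $1/|\kappa|$ is also the true order for $\SU(2)$.

On a general four-manifold, the gap $Y-2\sqrt6\|W^+\|_{L^2}$ given by \eqref{GKS} shrinks to zero as the Weyl term approaches $Y$. Our last result shows that the true gap does not.

\begin{thm}\label{t:weyl}
Let $(X^4,g)$ be closed and oriented, with $Y=Y([g])>2\sqrt6\,\|W^+\|_{L^2}$. Then a Yang--Mills connection over $X$ either has $F^+\equiv0$ or satisfies
\begin{equation}\label{newGKS}
3\gamma_1\|F^+\|_{L^2}\ge\tfrac12\Big(Y+\sqrt{Y^2-24\|W^+\|_{L^2}^2}\Big)>\tfrac12Y.
\end{equation}
\end{thm}

The hypothesis covers every case in which \eqref{GKS} is not vacuous, and \eqref{newGKS} is strictly stronger than \eqref{GKS} unless $W^+\equiv0$. We do not claim that it is optimal when $W^+\not\equiv0$.

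\section{Preliminary inequalities}

This section contains the algebraic estimates (\S\ref{ss:matrix}), the differential inequalities (\S\S\ref{ss:kato}--\ref{ss:sub}) and the boundary estimate (\S\ref{ss:poh}) used in the main proofs. We begin with conventions. Scale the invariant inner product on $\fg$ so that
\[
\max\big\{\IP{\xi_1,[\xi_2,\xi_3]}:|\xi_1|=|\xi_2|=|\xi_3|=1\big\}=1.
\]
For $\SU(r)$ this is the inner product $-2\tr(\xi\xi')$, by \cite[Lemma 2.30]{BL}. When the indices $a,b,c$ appear together they are a cyclic permutation of $1,2,3$. Given an oriented orthonormal coframe $e^0,\dots,e^3$, write
\[
\omega^a_\pm=e^0\wedge e^a\pm e^b\wedge e^c,\qquad F=-\sum_a\big(\phi_a\omega^a_++\psi_a\omega^a_-\big).
\]
We regard $\phi=(\phi_1,\phi_2,\phi_3)$ as a section of $\cV=\Lambda^2_+\otimes\fg_E$, with $|\phi|^2=\sum|\phi_a|^2$. This bundle has fibre $\fg^3$ and structure group $\SO(3)\times G$. Hence any smooth equivariant map on $\fg^3$ can be applied to $\phi$, and differentiated covariantly by the chain rule. Two such maps are
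\[
(\phi\times\phi)_a=[\phi_b,\phi_c],\qquad \cP(\phi)=\IP{\phi,\phi\times\phi}=3\IP{\phi_1,[\phi_2,\phi_3]}.
\]
Let $D$ be the covariant exterior derivative and $\Delta=-\N^*\N$. For a section $\zeta$ of $\cV$ with $T_i=\N_{e_i}\zeta$, the equation $D\zeta=0$ is the system
\begin{equation}\label{system}
\sum_a(T_a)_a=0,\qquad (T_0)_a=(T_b)_c-(T_c)_b .
\end{equation}
A Yang--Mills connection has $DF^\pm=0$, and so satisfies the following Bochner formula.

\begin{lemma}[{\cite[Theorem 3.10]{BL}}]
For a Yang--Mills connection,
\begin{equation}\label{bochner}
\Delta\phi=\tfrac13R\,\phi-2W^+\phi-4\,\phi\times\phi .
\end{equation}
\end{lemma}

Here $R$ is the scalar curvature, and $|W^+|$ will denote the Hilbert--Schmidt norm of $W^+$ as an endomorphism of $\Lambda^2_+$. Our normalization gives the sharp inequality $\cP(\phi)\le|\phi|^3/\sqrt3$. The quantities in the introduction are therefore
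\[
3\gamma_1|F^+|=4\sqrt3\,|\phi|,\qquad \E^+=\frac1{8\pi^2}\int|\phi|^2,\qquad \E^-=\frac1{8\pi^2}\int|\psi|^2 .
\]

\subsection{Sharp matrix inequalities}\label{ss:matrix}

The two curvature terms in \eqref{bochner} cannot be large simultaneously.

\begin{lemma}\label{l:joint}
For $\phi\ne0$, let $S_{ab}=\IP{\phi_a,\phi_b}/|\phi|^2$ and $q=\sqrt{3/2}\,|S-\frac13I|$. Then $0\le q\le1$, and
\[
\IP{W^+\phi,\phi}\le\sqrt{\tfrac23}\;q\,|W^+||\phi|^2,\qquad \cP(\phi)\le\tfrac1{\sqrt3}(1-q^2)|\phi|^3 .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $W^+$ is trace-free. Rotate so that $S$ is diagonal, and let $s_1=1$, $s_2$, $s_3$ be the elementary symmetric functions of its nonnegative eigenvalues. Then $q^2=1-3s_2$, and Newton's inequality gives $3s_3\le s_2^2$. Hence $\cP\le3|\phi_1||\phi_2||\phi_3|=3\sqrt{s_3}\,|\phi|^3\le\sqrt3\,s_2|\phi|^3$.
\end{proof}

Next we describe the extremal set
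\[
\cO=\{\sigma\in\fg^3:|\sigma|^2=\cP(\sigma)=3\}.
\]
For $\sigma\in\cO$, let $\fz\subset\fg$ be the centralizer of $\sigma_1,\sigma_2,\sigma_3$. Let $\Pi=\Pi_\sigma$ be the orthogonal projection onto $\fz$, applied componentwise on $\fg^3$. Let $L=L_\sigma$ be the derivative of $\phi\mapsto\phi\times\phi$ at $\sigma$, that is,
\[
(L\delta)_a=[\sigma_b,\delta_c]-[\sigma_c,\delta_b].
\]
It is symmetric, and $\Pi L=0$.

\begin{lemma}\label{l:orbit}
The set $\cO$ is a finite union of $G$-orbits, and each $\sigma\in\cO$ satisfies $\sigma\times\sigma=\sigma$. Moreover:
\begin{enumerate}
\item if $\delta\perp T_\sigma\cO$, then $\IP{L\delta,\delta}\le\frac23\IP{\sigma,\delta}^2$;
\item if $T=(T_0,\dots,T_3)$ solves \eqref{system}, then $|T|\le C|T^\perp|$, where $T_i^\perp$ is the component of $T_i$ normal to $T_\sigma\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $\sigma$ maximizes $\cP$ on the sphere $|\phi|^2=3$, and
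\begin{equation}\label{taylor}
\cP(\sigma+\delta)=3+3\IP{\sigma\times\sigma,\delta}+\tfrac32\IP{L\delta,\delta}+\cP(\delta).
\end{equation}
The first order condition gives $\sigma\times\sigma=\sigma$, and the second order condition gives $L\le1$ on $\sigma^\perp$.

In particular the $\sigma_a$ span a copy of $\mathfrak{su}(2)$. Let $J_a$ be the standard generators of $\mathfrak{so}(3)$, so that $L=\sum J_a\otimes\ad\sigma_a$ on $\mathbb R^3\otimes\fg$. Consider a summand of spin $j$ in $\fg\otimes\mathbb C$. By the Casimir formula, $L$ acts on its tensor product with $\mathbb R^3$ by
\begin{itemize}
\item $-j$ on the component of spin $j+1$;
\item $1$ on the component of spin $j$, which is present if $j>0$;
\item $j+1$ on the component of spin $j-1$, which is present if $j\ge1$.
\end{itemize}
Thus $\ker L=\fz^3$. The $1$-eigenspace has dimension $\dim\fz^\perp$ and contains $[\fg,\sigma]$, so it equals $[\fg,\sigma]$. By the implicit function theorem, the solutions of $\phi\times\phi=\phi$ near $\sigma$ form its $G$-orbit. This proves the first assertion and shows that $T_\sigma\cO=[\fg,\sigma]$. We have $L\sigma=2\sigma$, and the list together with $L\le1$ on $\sigma^\perp$ shows that all remaining eigenvalues are nonpositive. This proves (1).

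For (2), by compactness it suffices to show that $T^\perp=0$ implies $T=0$. Write $T_i=[\xi_i,\sigma]$ and $\xi=(\xi_1,\xi_2,\xi_3)$. The first equation of \eqref{system} says that $\xi\perp T_\sigma\cO$, and so $L\xi\perp T_\sigma\cO$. The second says that $L\xi=T_0\in T_\sigma\cO$. Hence $T_0=0$ and $\xi\in\fz^3$, so $T=0$.
\end{proof}

The precise meaning of \emph{split} is that, after a conformal transformation of the unit sphere $\Sp^4$, the section $\phi$ is parallel and takes values in $\cO$. In that case $\E^+=1$, and $\phi$ identifies $\Lambda^2_+$, with its Levi-Civita connection, with a parallel bundle of subalgebras of $\fg_E$. The anti-self-dual part of $D^2\phi=0$ shows that $\psi$ commutes with $\phi$. This gives the product description in the introduction.

\subsection{Improved Kato inequality}\label{ss:kato}

For closed forms, the following is the refined Kato inequality of \cite{Seaman,Rade,GKS}.

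\begin{lemma}\label{l:kato}
If $\zeta$ is a section of $\cV$ and $e$ is a unit vector, then $|\N_e\zeta|\le\sqrt{2/3}\,|\N\zeta|+C|D\zeta|$.
\end{lemma}

\begin{proof}
Take $e_0=e$. A solution of \eqref{system} has $|T_0|^2\le2\sum_a|T_a|^2$, that is, $|T_0|^2\le\frac23|T|^2$. Apply this to the orthogonal projection $T$ of $\N\zeta$ onto the space of solutions, which satisfies $|\N\zeta-T|\le C|D\zeta|$.
\end{proof}

As in \cite{GKS,Vieira}, this makes $|\phi|^{1/2}$ a good test function for the Yamabe quotient. We set $q=0$ where $\phi=0$.

\begin{prop}\label{p:yamabe}
For a Yang--Mills connection on a closed manifold, $f=|\phi|^{1/2}$ lies in $H^1$ and
\[
\int\big(6|\N f|^2+Rf^2\big)\le\int\big(2\sqrt6\,q\,|W^+|f^2+4\sqrt3\,(1-q^2)f^4\big).
\]
\end{prop}

\begin{proof}
Put $V=R-2\sqrt6\,q|W^+|-4\sqrt3(1-q^2)|\phi|$. By \eqref{bochner} and Lemma \ref{l:joint}, $\frac12\Delta|\phi|^2\ge|\N\phi|^2+\frac13V|\phi|^2$. By Lemma \ref{l:kato}, $|\N|\phi|^2|^2\le\frac83|\phi|^2|\N\phi|^2$. Hence $f_\eps=(|\phi|^2+\eps)^{1/4}$ satisfies $6\Delta f_\eps\ge V|\phi|^2f_\eps^{-3}$. Multiply by $f_\eps$, integrate, and let $\eps\to0$.
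\end{proof}

\subsection{Differential inequalities near the extremal set}\label{ss:sub}

For the rest of this section, $A$ is a Yang--Mills connection on the unit sphere with $|\phi|\le C_0$. Constants depend only on $G$ and $C_0$; in particular they do not depend on $\psi$. Formula \eqref{bochner} reads
\[
\Delta\phi=-4Z,\qquad Z=\phi\times\phi-\phi .
\]
Near $\cO$ write $\phi=\sigma+\delta$, where $\sigma\in\cO$ is the nearest point. Then
\begin{equation}\label{Z}
Z=L\delta-\delta+\delta\times\delta,\qquad \Pi Z=-\Pi\delta+O(|\delta|^2).
\end{equation}
Using a cutoff, fix a smooth invariant function $\rho:\fg^3\to[0,\infty)$ and a smooth equivariant map $\zeta:\fg^3\to\fg^3$ such that $\rho>0$ off $\cO$ and
\[
\rho=|\delta|^2,\qquad \zeta=\Pi_\sigma\delta\qquad\text{near }\cO .
\]
We use the same letters for $\rho(\phi)$ and $\zeta(\phi)$, and set
\[
m=|\N\phi|^2,\qquad u=|\phi|^2-3,\qquad \rho_\eps=\rho+\eps\quad(0<\eps<1).
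\]
Both $|u|$ and $|Z|$ are $O(\rho^{1/2})$. The chain rule gives
\begin{equation}\label{crude}
|\N\rho|^2\le C\rho\,m,\qquad |\Delta\rho|\le C(m+\rho).
\end{equation}
Near $\cO$ we have $u=2\IP{\sigma,\delta}+\rho$. Together with \eqref{taylor} and $\Delta u=2m+8(|\phi|^2-\cP)$, this gives
\begin{equation}\label{ueq}
|\phi|^2-\cP=-\tfrac12u+O(\rho),\qquad (\Delta+4)u=2m+O(\rho).
\end{equation}
These estimates hold everywhere, because $\rho$ is bounded below away from $\cO$.

\begin{lemma}\label{l:sub}
Let $w_\eps=(|\zeta|^2+\rho_\eps^2)^{3/10}$. Then
\begin{align}
\Delta\rho_\eps^{3/5}&\ge c\,\rho_\eps^{-2/5}(m+\rho)-C\big(|u|^{6/5}+m+\rho^2\big),\label{sub1}\\
\big(-\Delta+\tfrac{12}5\big)w_\eps&\le C\rho_\eps^{-2/5}(m+\rho_\eps).\label{sub2}
\end{align}
\end{lemma}

\begin{proof}
We have $\Delta\rho_\eps^{3/5}=\frac35\rho_\eps^{-2/5}\big(\Delta\rho-\frac25|\N\rho|^2/\rho_\eps\big)$. Near $\cO$, the gradient of $\rho$ is $2\delta$, and its Hessian is twice the normal projection up to $O(|\delta|)$. Hence $|\N\rho|^2\le4\rho|(\N\phi)^\perp|^2$, and by \eqref{Z}
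\[
\Delta\rho=2|(\N\phi)^\perp|^2+8\big(\rho-\IP{L\delta,\delta}\big)+O\big(\rho^{1/2}(m+\rho)\big).
\]
Both parts of Lemma \ref{l:orbit} now give a fixed $\eta>0$ such that
\[
\Delta\rho-\tfrac25|\N\rho|^2/\rho_\eps\ge c(m+\rho)-Cu^2\qquad\text{where }\rho\le\eta .
\]
Since $\rho_\eps^{-2/5}u^2\le C|u|^{6/5}$, this proves \eqref{sub1} on that set. Where $\rho\ge\eta$, it follows from \eqref{crude}.

For \eqref{sub2}, note that $\Pi_\sigma$ annihilates $T_\sigma\cO$, so the derivative of the map $\zeta$ at $\sigma\in\cO$ is $\Pi_\sigma$. This projection acts only on the Lie algebra factor, and so it preserves the solutions of \eqref{system}. Using also \eqref{Z}, we get
\[
|D\zeta|^2\le C\rho\,m,\qquad \Delta\zeta=4\zeta+O(m+\rho).
\]
Again these bounds are immediate away from $\cO$. Let $\xi=(\zeta,\rho_\eps)$, a nowhere vanishing section of $\cV\oplus\mathbb R$. Then $\Delta\xi=4\xi+O(m+\rho_\eps)$. By Lemma \ref{l:kato} and \eqref{crude},
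\[
|\N|\xi||\le\sqrt{2/3}\,|\N\xi|+C(\rho m)^{1/2}.
\]
Since $\frac75\cdot\frac23<1$, it follows that $\frac75|\N|\xi||^2\le|\N\xi|^2+C\rho m$. Therefore
\begin{align*}
\Delta|\xi|^{3/5}&=\tfrac35|\xi|^{-7/5}\big(|\N\xi|^2+\IP{\xi,\Delta\xi}-\tfrac75|\N|\xi||^2\big)\\
&\ge\tfrac{12}5|\xi|^{3/5}-C|\xi|^{-2/5}(m+\rho_\eps)-C|\xi|^{-7/5}\rho m .
\end{align*}
As $|\xi|\ge\rho_\eps$, this is \eqref{sub2}.
\end{proof}

\subsection{A Pohozaev inequality}\label{ss:poh}

Fix a pole in $\Sp^4$. Let $B_t$ be the ball of radius $t$ about it, and let $\Sigma_t=\partial B_t$. We use frames with $e_0=\partial_t$, so that expressions such as $\IP{\psi,\phi}=\sum\IP{\psi_a,\phi_a}$ are well defined away from the two poles.

\begin{prop}\label{p:poh}
There is $\eta>0$ such that, if $t\in[\pi/6,\pi/3]$ and $\rho\le\eta$ on $\Sigma_t$, then
\[
\int_{B_t}m\le C\int_{\Sp^4}\rho+C\int_{\Sigma_t}(m+\rho)+C\int_{\Sigma_t}|\psi|\big(|\zeta|+\rho\big).
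\]
\end{prop}

\begin{proof}
We first bound the left side in terms of $\int_{\Sigma_t}\IP{\psi,Z}$. Write the metric as $\sin^2t\,(d\tau^2+g_{\Sp^3})$, where $d\tau=dt/\sin t$. Then
\[
F=-d\tau\wedge(\Phi+\Psi)-*(\Phi-\Psi),
\]
where $\Phi$ and $\Psi$ are one-forms on the unit $\Sp^3$ with orthonormal components $\sin^2t\,\phi_a$ and $\sin^2t\,\psi_a$. In temporal gauge, with dots denoting $\partial_\tau$, the equations $DF^\pm=0$ give
\[
\dot A=-(\Phi+\Psi),\qquad \dot\Phi=*d_A\Phi,\qquad \dot\Psi=-*d_A\Psi .
\]
The operator $*d_A$ is symmetric on $L^2(\Sp^3)$. So $(\Phi,\Psi)_{L^2}$ is constant, and it tends to zero at the poles. This is the Pohozaev identity
\begin{equation}\label{poh}
\int_{\Sigma_t}\IP{\psi,\phi}=0 .
\end{equation}
Differentiating $\frac d{d\tau}\|\Phi\|^2=2(\Phi,*d_A\Phi)$ once more gives
\begin{equation}\label{second}
\frac{d^2}{d\tau^2}\|\Phi\|^2=4\|\dot\Phi\|^2-4(\Phi+\Psi,\Phi\times\Phi).
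\end{equation}
Let bars denote averages over $\Sigma_t$, and put $U(t)=\bar u$. Then $\|\Phi\|^2=2\pi^2\sin^4t\,(3+U)$, and $\dot\Phi$ has components $\sin^3t\,(\N_0\phi+2\cot t\,\phi)$. Substituting in \eqref{second} and using \eqref{poh}, we obtain
\[
\overline{\IP{\psi,Z}}=\overline{|\N_0\phi|^2}-\tfrac14(U''+\cot t\,U')+\overline{|\phi|^2-\cP}.
\]
By \eqref{ueq}, $U''+3\cot t\,U'+4U=2\bar m+O(\bar\rho)$. Eliminating $U''$ gives
\[
\cot t\,U'+U=2\,\overline{\IP{\psi,Z}}+O(\bar m+\bar\rho).
\]
On the other hand,
\[
\big(\sin^4t\,(\cot t\,U'+U)\big)'=\sin^3t\cos t\,\big(U''+3\cot t\,U'+4U\big).
\]
Integrate from $0$ to $t$. Since the cosine is at least $\frac12$ on this interval,
\begin{equation}\label{flux}
\int_{B_t}m\le C\int_{\Sp^4}\rho+C\int_{\Sigma_t}(m+\rho)+C\Big|\int_{\Sigma_t}\IP{\psi,Z}\Big| .
\end{equation}

It remains to estimate the last term. By \eqref{Z}, $|\Pi Z|\le|\zeta|+C\rho$, which takes care of $\IP{\psi,\Pi Z}$. The operator $\mathcal C=-\sum(\ad\sigma_b)^2$ is invertible on $\fz^\perp$. For $1\le i,j\le3$ put
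\[
\Theta_{ij}=-[\sigma_j,\mathcal C^{-1}(1-\Pi)Z_i].
\]
Then $(1-\Pi)Z_i=\sum_j[\sigma_j,\Theta_{ij}]$, and so
\[
\IP{\psi,(1-\Pi)Z}=\sum_{i,j}\IP{[\psi_i,\sigma_j],\Theta_{ij}}.
\]
View $\sigma$ as a section of $\cV|_{\Sigma_t}$, and $\Theta=\sum e^i\otimes\Theta_{ij}\omega^j_+$ as a $\cV$-valued one-form on $\Sigma_t$. The array $\Theta_{ij}$ is a smooth equivariant function of $\phi$ vanishing on $\cO$, and the identification $\omega^i_+\mapsto e^i$ has bounded derivative for $t\in[\pi/6,\pi/3]$. Hence
\[
|\Theta|^2\le C\rho,\qquad |D\Theta|^2+|D\sigma|^2\le C(m+\rho).
\]
The curvature of $\Lambda^2_+$ on the unit sphere is $-\sum\omega^a_+J_a$, and $J_a\sigma=-[\sigma_a,\sigma]$. Since $\omega^a_\pm$ restricts to $\pm e^b\wedge e^c$, on $\Sigma_t$ we have
\[
D^2\sigma=\sum_a[\psi_a-\delta_a,\sigma]\,e^b\wedge e^c .
\]
By Stokes' theorem, $\int_{\Sigma_t}\IP{D^2\sigma\wedge\Theta}=\int_{\Sigma_t}\IP{D\sigma\wedge D\Theta}$. Therefore
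\[
\Big|\int_{\Sigma_t}\IP{\psi,(1-\Pi)Z}\Big|\le C\int_{\Sigma_t}\big(|\delta||\Theta|+|D\sigma||D\Theta|\big)\le C\int_{\Sigma_t}(m+\rho).
\]
Inserting these bounds in \eqref{flux} completes the proof.
\end{proof}

\section{Main proofs}

Theorems \ref{t:gap} and \ref{t:weyl} are proved in \S\ref{ss:gap} and \S\ref{ss:weyl}. The examples of Theorem \ref{t:sharp} are constructed in \S\ref{ss:sharp}, and Corollary \ref{c:su} is deduced in \S\ref{ss:cor}.

\subsection{Proof of Theorem \ref{t:gap}}\label{ss:gap}

Suppose that the theorem fails. Then there is a sequence of Yang--Mills connections, on possibly different $G$-bundles, which are neither anti-self-dual nor split and which satisfy
\begin{equation}\label{hyp}
(\E^+-1)K\to0,\qquad K:=1+\E^- .
\end{equation}
Here $\E^+\ge1$ by \eqref{GKS}. We suppress the index and pass to subsequences freely. All constants are independent of the index. Put $M=\int_{\Sp^4}m$.

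\smallskip
\noindent\emph{Step 1: normalization.}
The measure $|\phi|^2dV$ is conformally invariant. By Hersch's argument \cite{Hersch}, we may apply a conformal transformation so that its centre of mass in $\mathbb R^5$ is zero. Equivalently, $u$ is orthogonal to the first spherical harmonics.

By Proposition \ref{p:yamabe}, the Yamabe quotient of $f=|\phi|^{1/2}$ is at most $Y(\Sp^4)\sqrt{\E^+}$, so these functions form a minimizing sequence. By concentration-compactness \cite{Lions}, either $f^4dV$ concentrates at a single point or $f$ converges in $H^1$ to an extremal. The condition on the centre of mass excludes the first case, and in the second it forces the extremal to be constant. Thus $|\phi|\to\sqrt3$ in $L^2$.

In particular, $\|\phi\|_{L^2}$ is uniformly small on balls of a fixed small radius. Since $\Delta|\phi|\ge-C|\phi|^2$ weakly, Moser iteration gives $|\phi|\le C_0$, and so \S\S\ref{ss:sub}--\ref{ss:poh} apply. Integrating the Bochner formula gives
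\[
M+4\int\Big(\frac{|\phi|^3}{\sqrt3}-\cP\Big)=4\int|\phi|^2\Big(\frac{|\phi|}{\sqrt3}-1\Big)\to0 .
\]
Both terms on the left are nonnegative. So $M\to0$, and $\dist(\phi,\cO)\to0$ in measure. Hence
\[
J:=M+\int\rho\to0 .
\]

\smallskip
\noindent\emph{Step 2: a weighted energy estimate.}
Let
\[
\nu=\lim_{\eps\downarrow0}\rho_\eps^{-2/5}(m+\rho)=\rho^{-2/5}m+\rho^{3/5}.
\]
We bound $\int\nu$ in the manner of estimates for elliptic equations with $L^1$ data \cite{BG}. On the orthogonal complement of the first harmonics, $\Delta+4$ has an inverse whose kernel is $O(\dist^{-2})$. So \eqref{ueq} gives $\|u\|_{L^{6/5}}\le CJ$. The Sobolev inequality for $\rho^{1/2}$ and \eqref{crude} give $\int\rho^2\le CJ^2$. Integrating \eqref{sub1} and letting $\eps\to0$, we find that $\nu$ is integrable and
\[
\int\nu\le C\big(M+J^{6/5}+J^2\big).
\]
Since $J\le C\int\nu$ and $J\to0$, the last two terms can be absorbed. Thus
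\begin{equation}\label{nu}
\int\nu\le CM,\qquad \int\rho^2\le CM^2,\qquad
\int\rho\le\Big(\int\rho^{3/5}\Big)^{5/7}\Big(\int\rho^2\Big)^{2/7}\le CM^{9/7}.
\end{equation}
If $M=0$, then $\rho\equiv0$ and the connection is split. Hence $M>0$. Integrating \eqref{ueq} gives $2M=32\pi^2(\E^+-1)+O(M^{9/7})$. So $M\le C(\E^+-1)$, and \eqref{hyp} implies
\begin{equation}\label{MK}
MK\to0 .
\end{equation}
Finally, apply the Green function of $-\Delta+\frac{12}5$ to \eqref{sub2} and let $\eps\to0$. This gives
\begin{equation}\label{green}
w(x):=\big(|\zeta|^2+\rho^2\big)^{3/10}(x)\le C\int_{\Sp^4}\frac{\nu(y)}{\dist(x,y)^2}\,dy .
\end{equation}

\smallskip
\noindent\emph{Step 3: choice of a sphere.}
Cover $\Sp^4$ by a fixed finite family of balls of radius $\pi/6$, and choose the pole to be the centre of one for which
\begin{equation}\label{lower}
\int_{B_{\pi/6}}m\ge cM .
\end{equation}
Apply the Hardy--Littlewood maximal inequality and the Lebesgue differentiation theorem to the functions $t\mapsto\int_{\Sigma_t}\nu$ and $t\mapsto\int_{\Sigma_t}(|\phi|^2+|\psi|^2)$. Their integrals are at most $CM$ and $CK$. We obtain $t\in(\pi/6,\pi/3)$ such that $\Sigma=\Sigma_t$ and its $r$-neighbourhoods $\Sigma^r$ satisfy, for all $r>0$,
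\begin{equation}\label{slab}
\int_{\Sigma^r}\nu\le CMr,\qquad \int_{\Sigma^r}|F|^2\le CKr,\qquad
\int_\Sigma\nu\le CM,\qquad \int_\Sigma|\psi|^2\le CK .
\end{equation}

\smallskip
\noindent\emph{Step 4: estimates on $\Sigma$.}
For $x\in\Sigma$, split the integral \eqref{green} at $\dist(x,y)=r$. By \eqref{slab} and a dyadic sum, the outer part is at most $C_1M/r$. By Fubini's theorem, the integral over $\Sigma$ of the inner part is at most $Cr\int_{\Sigma^r}\nu\le CMr^2$. Taking $r=2C_1M/\lambda$ gives
\begin{equation}\label{weak}
\big|\{x\in\Sigma:w(x)>\lambda\}\big|\le C(M/\lambda)^3\qquad\text{for all }\lambda>0 .
\end{equation}
Since $w$ is uniformly bounded and $\frac{10}3>3$, it follows that
\begin{equation}\label{L2}
\int_\Sigma\big(|\zeta|^2+\rho^2\big)=\int_\Sigma w^{10/3}\le CM^3 .
\end{equation}

Next we show that $\theta:=\max_\Sigma\rho^{1/2}$ tends to zero. Let $r_0=c/K$ with $c$ small. By \eqref{slab}, the energy in each ball of radius $2r_0$ centred on $\Sigma$ is below Uhlenbeck's threshold. By \cite{Uh1,Uh2}, on the concentric ball of radius $r_0$ there is a gauge in which $r_0|A|+r_0^2|\partial A|\le C$. Both $\phi$ and $\Delta\phi$ are bounded, so the interior gradient estimate in this gauge gives
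\[
|\N\phi|\le CK\quad\text{on }\Sigma .
\]
Hence $\rho^{1/2}\ge\theta/2$ on a ball in $\Sigma$ of radius $c\theta/K$, and there $w\ge c\theta^{6/5}$. Now \eqref{weak} gives $(\theta/K)^3\le C(M\theta^{-6/5})^3$. That is, $\theta^{11/5}\le CMK$, which tends to zero by \eqref{MK}. In particular Proposition \ref{p:poh} applies to $\Sigma$, and
\begin{equation}\label{small}
\int_\Sigma(m+\rho)\le\theta^{4/5}\int_\Sigma\nu\le C\theta^{4/5}M .
\end{equation}

\smallskip
\noindent\emph{Step 5: conclusion.}
Insert \eqref{nu} and \eqref{small} in Proposition \ref{p:poh}, and estimate the last term by Cauchy--Schwarz, using \eqref{slab} and \eqref{L2}. With \eqref{lower} this gives
\[
cM\le\int_{B_t}m\le CM\Big(M^{2/7}+\theta^{4/5}+(MK)^{1/2}\Big).
\]
The bracket tends to zero and $M>0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{t:weyl}}\label{ss:weyl}

Assume that $F^+\not\equiv0$, and let $f=|\phi|^{1/2}$. Put
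\[
\mathsf a=3\gamma_1\|F^+\|_{L^2}=4\sqrt3\,\|f\|_{L^4}^2,\qquad \mathsf w=2\sqrt6\,\|W^+\|_{L^2},\qquad \bar q^{\,2}=\frac{\int q^2f^4}{\int f^4}\in[0,1].
\]
Proposition \ref{p:yamabe}, the definition of $Y$ and Cauchy--Schwarz give
\[
Y\le\mathsf a\,(1-\bar q^{\,2})+\mathsf w\,\bar q .
\]
Since $\mathsf w<Y$, we have $\bar q<1$. The number $\mathsf a_0=\frac12(Y+\sqrt{Y^2-\mathsf w^2})$ satisfies
\[
\mathsf a_0(1-\bar q^{\,2})+\mathsf w\,\bar q\le\mathsf a_0+\frac{\mathsf w^2}{4\mathsf a_0}=Y .
\]
Comparing the two inequalities gives $\mathsf a\ge\mathsf a_0$. \qed

\subsection{Sharpness via \texorpdfstring{$\SU(3)$}{SU(3)} connections}\label{ss:sharp}

We now prove Theorem \ref{t:sharp}. Write $\kappa=2N-2$, where $N\ge4$ is an integer.

\smallskip
\noindent\emph{Step 1: the symmetry class.}
The group $\Gamma=\mathrm U(1)\times\SU(2)$ acts on $\Sp^4\subset\mathbb C\times\mathbb R^3$ by rotating the two factors. We write points as $(\sech x\,e^{i\vartheta},\tanh x\,v)$, with $v\in\Sp^2$ and $0\le x\le\infty$. Thus $\{x=0\}$ is a circle and $\{x=\infty\}$ is a two-sphere. The round metric is
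\[
\tanh^2x\,\Big(\frac{dx^2+d\vartheta^2}{\sinh^2x}+g_{\Sp^2}\Big).
\]
Let $\SU(2)$ act irreducibly on the fibre of the trivial $\mathbb C^3$-bundle over $\{x<\infty\}$. In this representation its Maurer--Cartan form is
\[
iH\alpha+\tfrac12(\beta Q_0-\bar\beta Q_0^*),\qquad H=\diag(1,0,-1),\qquad Q_0=\sqrt2\,(E_{12}+E_{23}).
\]
Here $\beta\bar\beta=g_{\Sp^2}$, $d\alpha=-\frac i2\beta\wedge\bar\beta$ and $d\beta=-i\alpha\wedge\beta$.

The stabilizer of a generic point acts on $\mathbb C^3$ with three distinct weights. So, in the moving frame given by the $\SU(2)$-action, and after a diagonal gauge transformation removing the $dx$-component, an invariant connection on $\{0<x<\infty\}$ has the form
\[
A=iH\alpha+ia\,d\vartheta+\tfrac12(\beta Q-\bar\beta Q^*),\qquad a=\diag(a_1,a_2,a_3),\qquad Q=f_1E_{12}+f_2E_{23},
\]
where $a_j$ and $f_j$ are functions of $x$. We take $a$ trace-free, and put $b_j=a_j-a_{j+1}$ and $\mu=H-\frac12[Q,Q^*]$. The curvature is
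\[
F=ia'\,dx\wedge d\vartheta+\tfrac12\mu\,\beta\wedge\bar\beta+\tfrac12\big\{(Q'dx+i[a,Q]\,d\vartheta)\wedge\beta-\text{adjoint}\big\}.
\]
With the orientation $dx\wedge d\vartheta\wedge\frac i2\beta\wedge\bar\beta$, this gives
\begin{equation}\label{reduced}
\E^\pm=\frac12\int_0^\infty\Big\{\frac{\tr(\sinh^2x\,a'\mp\mu)^2}{\sinh^2x}+\sum_{j=1}^2|f_j'\pm b_jf_j|^2\Big\}\,dx .
\end{equation}

Call a smooth pair $(a,Q)$ \emph{admissible} if it equals $(0,Q_0)$ for small $x$, and equals $(a_\infty,0)$ for large $x$, where $a_\infty$ is determined by $b_1=-1$ and $b_2=N$. Near $x=0$ the connection is then the product connection. The entries of $a_\infty$ are all congruent modulo $\mathbb Z$ to some number $k$. After subtracting the flat central form $ik\,d\vartheta$, which we leave implicit, the connection has trivial holonomy around $\{x=\infty\}$. It therefore extends smoothly to a $\Gamma$-equivariant bundle $E_N\to\Sp^4$, which does not depend on the pair. Its curvature is trace-free, so it is an $\SU(3)$-connection. By \eqref{reduced},
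\[
c_2(E_N)=\E^--\E^+=2\int_0^\infty\big(\tr a\mu\big)'\,dx=2\tr(a_\infty H)=2N-2=\kappa .
\]

\smallskip
\noindent\emph{Step 2: a lower bound in this class.}
We claim that on $E_N$, the smooth invariant $\SU(3)$-connections of total energy at most $\E_0$ satisfy $\E^+\ge c(\E_0)>0$.

Such a connection differs from an admissible one by a bounded one-form. Hence $f_1$ is bounded, $|f_1|\to\sqrt2$ as $x\to0$, and $b_1\to-1$ as $x\to\infty$. By \eqref{reduced}, $\int\sinh^2x\,\tr(a')^2\le\E_0$. So
\[
|b_1+1|\le C(\E_0)(\coth x-1)^{1/2},
\]
and the right side is integrable on $(0,\infty)$. Thus $B(x)=\int_0^xb_1$ satisfies $|B+x|\le C(\E_0)$. Integrating $(e^Bf_1)'=e^B(f_1'+b_1f_1)$ gives
\[
\sqrt2\le\int_0^\infty e^B|f_1'+b_1f_1|\,dx\le C(\E_0)\sqrt{\E^+},
\]
which proves the claim.

\smallskip
\noindent\emph{Step 3: a test connection.}
We start from a solution of the anti-self-duality equations, which in this ansatz form a Toda system \cite{BW,LS}. Put $n=N+\frac12$ and $z=e^{-2x}$, and let
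\begin{align*}
p_1&=n-(n+1)z+z^{n+1}=n(n+1)\int_z^1(s-z)s^{n-1}ds,\\
p_2&=1-(n+1)z^n+nz^{n+1}=n(n+1)\int_z^1(1-s)s^{n-1}ds .
\end{align*}
Define positive functions $h_1,h_2$ by
\[
h_1^2=n(n+1)(1-z)^2\frac{p_2}{p_1^2},\qquad h_2^2=n(n+1)(1-z)^2z^{n-1}\frac{p_1}{p_2^2}.
\]
With primes denoting $d/dx$, one checks that
\[
(p_1')^2-p_1p_1''=4n(n+1)z\,p_2,\qquad (p_2')^2-p_2p_2''=4n(n+1)z^np_1 .
\]
Since $4\sinh^2x=(1-z)^2/z$, these identities say that $-\sinh^2x\,(\log p_j)''=h_j^2$. Hence $b_j^0=-h_j'/h_j$ satisfy
\begin{equation}\label{toda}
\sinh^2x\,(b_1^0)'=1-h_1^2+\tfrac12h_2^2,\qquad \sinh^2x\,(b_2^0)'=1+\tfrac12h_1^2-h_2^2 .
\end{equation}
Let $a^0$ be the trace-free diagonal matrix with successive differences $b_j^0$. Then the integrand of $\E^+$ in \eqref{reduced} vanishes for $a=a^0$, $f_j=h_j$.

The $h_j$ are analytic at $x=0$ with value $\sqrt2$, so \eqref{toda} gives $h_j=\sqrt2+O(x^2)$ and $b_j^0=O(x)$. As $x\to\infty$ we have $h_1=O(1)$, $h_2=O(e^{-(n-1)x})$, $b_1^0=O(z)$ and $b_2^0=n-1+O(z)$.

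Now we insert a self-dual instanton in the upper $2\times2$ block. With $T=\tanh x$, set
\[
f_1=h_1\sech x,\qquad f_2=h_2,\qquad a=a^0-\tfrac12T\diag(1,-1,0).
\]
Then $b_1\to-1$ and $b_2\to N$ as $x\to\infty$. Near $x=0$ we have $a=O(x)$ and $Q-Q_0=O(x^2)$. Near infinity we have $a-a_\infty=O(e^{-2x})$ and $Q=O(e^{-x})$. The corresponding bounds hold for the derivatives. So cutting off near the two ends produces admissible pairs while changing \eqref{reduced} by an arbitrarily small amount. Before cutting off,
\begin{gather*}
\sinh^2x\,a'-\mu=-\tfrac12T^2(1+h_1^2)\diag(1,-1,0),\\
f_1'+b_1f_1=-2Th_1\sech x,\qquad f_2'+b_2f_2=\tfrac12Th_2 ,
\end{gather*}
and therefore
\begin{equation}\label{trial}
\E^+=\frac14\int_0^\infty(1+10h_1^2+h_1^4)\,T^2\sech^2x\,dx+\frac18\int_0^\infty T^2h_2^2\,dx .
\end{equation}

We estimate this with constants independent of $n$. Let $y=n(1-z)$, so that $nT\le y\le\min(n,2nx)$.
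\begin{itemize}
\item If $y\le2$, then $\frac1{16}\le s^{n-1}\le1$ on $[z,1]$. So $p_1$ and $p_2$ are both comparable to $y^2$, and $h_1,h_2\le C$.
\item If $y\ge2$, then $y-1\le p_1\le y$, and $c\le p_2\le1$ because $p_2$ increases with $x$. So $h_1^2\le(1+\frac1n)\frac{y^2}{(y-1)^2}\le1+C/y$ and $h_2^2\le Cy^3z^{n-1}$.
\end{itemize}
In both cases,
\[
1+10h_1^2+h_1^4\le12+\frac C{nT},\qquad h_2^2\le C(1+nx)^3e^{-2(n-1)x}.
\]
Since $\int_0^\infty T^2\sech^2x\,dx=\frac13$, formula \eqref{trial} gives $\E^+\le1+C/n$. Thus $E_N$ carries a smooth invariant connection $A_0$ with $\E^+\le1+C/\kappa$.

\smallskip
\noindent\emph{Step 4: passing to a critical point.}
We use the following facts about Yang--Mills flow on a closed four-manifold \cite{Struwe,Schlatter,Waldron}. A smooth initial connection has a unique smooth solution for all time, along which the energy does not increase. There is $\eps_0>0$ with this property: if, for some $r>0$, every ball of radius $r$ carries energy less than $\eps_0$ at all times, then along a sequence of times tending to infinity the flow converges smoothly, modulo gauge, to a Yang--Mills connection on the same bundle.

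Run the flow from $A_0$. By uniqueness it remains $\Gamma$-invariant. Every orbit is connected and has diameter bounded below, so each ball of small radius $r$ has at least $c/r$ disjoint translates. Its energy is therefore at most $Cr$ times the initial energy, and the criterion above applies.

We obtain a Yang--Mills connection on $E_N$ with $\E^+\le1+C/\kappa$. By Step 2, $\E^+$ stays bounded away from zero along the flow, so the limit is not anti-self-dual. It is not split either, since a split $\SU(3)$-connection has $c_2=-1$ (see \S\ref{ss:cor}). Theorem \ref{t:gap} now gives $\E^+>1$. \qed

\subsection{Proof of Corollary \ref{c:su}}\label{ss:cor}

Consider first a split connection with $G=\SU(2)$ or $\SU(3)$. The form $F^-$ takes values in the centralizer of an $\mathfrak{su}(2)$-subalgebra, which has dimension at most one. The bundle of centralizers is parallel, and hence has a parallel trivialization over $\Sp^4$. So $F^-$ is an ordinary harmonic two-form, and it vanishes. Thus the connection is a self-dual instanton with $c_2=-1$.

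Now let $A$ be a Yang--Mills connection that is not an instanton. Reversing the orientation if necessary, assume that $\kappa\ge0$. Then $\E^++\E^-=\kappa+2\E^+$, and alternative (3) of Theorem \ref{t:gap} holds. Either $\E^+\ge2$, or else $\E^-\le\kappa+2$ and $\E^+\ge1+c/(3+\kappa)$. In both cases the asserted bound follows after decreasing $c$.

The connections of Theorem \ref{t:sharp} are not instantons, and they satisfy $\E^++\E^-\le\kappa+2+2C/\kappa$. Together with their images under a reflection, they prove the last assertion. \qed

\end{document}
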